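\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\st}{\mathord{*}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Limited-Magnitude Error-Correcting Gray Codes from Euler Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Yehezkeally and
Schwartz on the existence of large rank-modulation Gray codes with a
prescribed minimal distance in the infinity-metric. The original proof
depends on long auxiliary cycles, obtained from Holroyd's Hamiltonicity
theorem for the alternating group, a computer search, and a stitching
construction. We use none of these. Codewords are treated as the edges of
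a connected balanced digraph, and the Gray code is an Euler circuit. For
every length and distance, the resulting codes are at least as large as
the original ones, and for many parameters they are larger.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the rank-modulation scheme \cite{JMSB09}, a group of
flash-memory cells represents the permutation that sorts its charge
levels. The basic write operation charges one cell above all the others,
and is called ``push-to-the-top''. A Gray code for this scheme is a list
of distinct permutations, each reached from its predecessor by one such
operation.

Errors of limited magnitude are measured by the $\ell_\infty$-metric. Tamo
and Schwartz \cite{TS10} and Kl{\o}ve \emph{et al.} \cite{KLTT10} obtained
codes of minimal distance $d$ by permuting each congruence class modulo
$d$ separately. Codes that also have the Gray property were given for
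$d=2$ in \cite{YS12,WF16}, and for every $d$ by Yehezkeally and Schwartz
\cite{YS17}. The main theorem of \cite{YS17} provides Gray codes that are
even larger than the congruence-class codes of \cite{TS10,KLTT10}.

The proof in \cite{YS17}, which is the only one we know of, adds one class
at a time. For a class of size $m$, it expands every existing codeword
into a full traversal of an auxiliary Gray code on $m+1$ symbols. Most of
the difficulty lies in these auxiliary codes. For even $m\geq 6$ they are
the Hamiltonian cycles of the alternating group found by Holroyd
\cite{Hol17}, following \cite{HE14,ZG16}. His proof needs a spanning
hypertree, a six-fold linkage that overcomes a parity obstruction, and a
separate base case. For $m=4$ no such cycle exists, and a shorter one,
found by computer \cite{YS12}, takes its place. For odd $m\geq 5$, copies
of these cycles are stitched together, and $m=3$ has a construction of its
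own. A related recent result on Hamiltonian paths \cite{GDX26} also rests
on hypertrees.

In this work we show that the auxiliary cycles are unnecessary. We keep
the recursion over classes from \cite{YS17}, but carry an Eulerian digraph
through it, and order the codewords only at the very end. It is then
enough to expand each codeword into many short paths, which are easy to
write down, and to check that the new digraph is connected. Apart from
Euler's theorem, we use only the standard generators of the symmetric and
alternating groups.

Section~\ref{sec:prel} fixes notation and introduces the digraphs.
Section~\ref{sec:aux} describes the short paths. In
Section~\ref{sec:const} we construct the codes, prove the main theorem,
and compare sizes with \cite{YS17}. Section~\ref{sec:conc} contains
closing remarks.

\section{Preliminaries}\label{sec:prel}

A \emph{word} over a finite set $X$ is a string $u=u_1u_2\cdots u_\ell$
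containing each element of $X$ exactly once. We denote the set of these
words by $S(X)$, and put $S_n=S([n])$, where $[n]=\{1,\dots,n\}$.

To \emph{push} a symbol is to move it to the front of the word. We write
$u\to v$ if $v$ is obtained from $u$ by one push. For convenience we allow
pushing the first symbol, so that $u\to u$. Pushing the last symbol is a
\emph{rotation}, and repeated rotations give the \emph{cyclic shifts} of a
word. A \emph{path} is a sequence of distinct words, each obtained from
the previous one by a push. It is a \emph{cyclic Gray code} if a further
push leads from its last word to its first.

For words of equal length over integers, let
\[d_\infty(u,v)=\max_i\abs{u_i-v_i}.\]
We say that a code $C\subseteq S(X)$ has \emph{distance $d$} if
$d_\infty(u,v)\geq d$ for all distinct $u,v\in C$. As in \cite{YS17}, a
$G_\uparrow(n,M,d)$ is a cyclic Gray code in $S_n$ with $M$ words and
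distance $d$.

A \emph{transition graph} for a code $C$ is a directed multigraph, loops
allowed, whose \emph{edges} are the words of $C$, and which satisfies:
\begin{itemize}
\item[(T1)] If $u$ enters a vertex and $v$ leaves it, then $u\to v$.
\item[(T2)] Every vertex has equal in-degree and out-degree.
\item[(T3)] The graph is connected when directions are ignored.
\end{itemize}
Its \emph{excess} is the number of edges minus the number of vertices.

\begin{lemma}\label{lem:euler}
If $\abs{C}\geq 2$ and $C$ has a transition graph, then $C$ can be ordered
as a cyclic Gray code.
\end{lemma}
\begin{IEEEproof}
By (T2), (T3) and Euler's theorem, some closed directed walk uses each
edge exactly once. By (T1), successive edges are related by a push. They
are distinct words, so the trivial push never occurs.
\end{IEEEproof}

Our starting point is Jackson's graph for universal cycles \cite{Jac93},
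whose connection with pushes is explained in \cite{HRW12}.

\begin{lemma}\label{lem:base}
If $\abs{X}=k\geq 1$, then $S(X)$ has a transition graph of excess at
least $k-1$.
\end{lemma}
\begin{IEEEproof}
For $k=1$ take a single loop. For $k\geq 2$, the vertices are the strings
of $k-2$ distinct symbols of $X$, and the edge $u$ goes from
$u_2\cdots u_{k-1}$ to $u_1\cdots u_{k-2}$. A vertex $w$ that omits the
symbols $x,y$ is entered by $wxy,wyx$ and left by $xwy,ywx$. This gives
(T1) and (T2). It also shows that each edge shares a vertex with its
rotation, and with the word obtained by exchanging its last two symbols.
These two operations generate the symmetric group, which gives (T3). The
excess is $k!-k!/2\geq k-1$.
\end{IEEEproof}

\section{Auxiliary Construction}\label{sec:aux}

Let $A$ be a set of $m\geq 2$ integers. A \emph{pattern} is a word over
$A\cup\{\st\}$, where $\st$ is a placeholder.

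If $m$ is odd, we single out a symbol $c\in A$ and put
$B=A\setminus\{c\}$. If $m$ is even, we put $B=A$ and let $c$ be the empty
string. Either way, $b=\abs{B}$ is even. Let $F$ be the set of the $b!/2$
words over $B$ with an even number of inversions. We use two sets of
patterns:
\begin{itemize}
\item $Q$ consists of the cyclic shifts of $\st c\pi$, for all $\pi\in F$.
\item $Q^+$ consists of the patterns which, once $c$ is deleted, are
cyclic shifts of $\st\pi$ for some $\pi\in F$.
\end{itemize}
Thus $Q\subseteq Q^+$, and
\begin{equation}\label{eq:Q}
\abs{Q}=(m+1)\frac{b!}{2},\qquad
\abs{Q^+}=\begin{cases}\abs{Q} & m\text{ even},\\
m\abs{Q} & m\text{ odd}.\end{cases}
\end{equation}

The next lemma combines two devices of \cite{YS17}, namely fixing the
parity, and fixing the symbol that follows $\st$.

\begin{lemma}\label{lem:swap}
Suppose that $p,q\in Q^+$ differ by exchanging $\st$ with $a\in A$. Then
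$m$ is odd, $a=c$, and $p,q$ are not both in $Q$.
\end{lemma}
\begin{IEEEproof}
A rotation of a word of odd length $b+1$ is an even permutation. Hence all
patterns of $Q^+$ have the same parity once $c$ is deleted. Exchanging
$\st$ with a symbol of $B$ changes that parity, so $m$ is odd and $a=c$.
If $p,q\in Q$, then $c$ cyclically follows $\st$ in both. In $p$, the
symbol $c$ would then be both the cyclic successor and the cyclic
predecessor of $\st$, which is impossible since $m+1>2$.
\end{IEEEproof}

We now split $Q$ and $Q^+$ into paths. Let $g_0$ be the identity map on
$F$. For $1\leq i\leq b-2$, define a bijection $g_i:F\to F$ by
\[g_i(\alpha\,xyz\,\beta)=\alpha\,yzx\,\beta,\]
where $x,y,z$ are the symbols in positions $i,i+1,i+2$. The $3$-cycles
$(i,i+1,i+2)$ generate the alternating group, so the $g_i$ generate a
transitive group on $F$. (When $b=2$, the set $F$ is a singleton.)

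The two local moves in the following proof are familiar from cycle
joining. For \eqref{eq:twist} see \cite{HE14,Hol17}, and for
\eqref{eq:detour} see \cite{HRW12}.

\begin{lemma}\label{lem:paths}
Fix $0\leq i\leq b-2$. Each of $Q$ and $Q^+$ can be partitioned into
paths, one for every $\pi\in F$, such that the path of $\pi$ starts at
$\st c\pi$ and ends at $c\,g_i(\pi)\,\st$.
\end{lemma}
\begin{IEEEproof}
Dots between arrows will stand for rotations. We begin with $Q$. For
$i=0$, rotate $\st c\pi$ exactly $m$ times. For $i\geq 1$, write
$\pi=\alpha xyz\beta$ as above and take
\begin{multline}\label{eq:twist}
\st c\alpha xyz\beta\to\cdots\to\beta\st c\alpha xyz\\
\to x\beta\st c\alpha yz\to\cdots\to c\alpha yzx\beta\st.
\end{multline}
The $j$th pattern of this path has $\st$ in position $j$. It is a cyclic
shift of $\st c\pi$ if $j\leq\abs{\beta}+1$, and of $\st c\,g_i(\pi)$
otherwise. Since $g_i$ is a bijection, as $\pi$ ranges over $F$ the $j$th
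pattern ranges exactly once over the members of $Q$ with $\st$ in position
$j$. So the paths partition $Q$.

It remains to treat $Q^+$ for odd $m$, which we do by lengthening these
paths. Any rotation of the form $wcy\to ywc$, with $y$ a symbol, may be
replaced by the detour
\begin{equation}\label{eq:detour}
wcy\to cwy\to\cdots\to wyc\to ywc,
\end{equation}
which inserts the $m+1$ cyclic shifts of $wyc$. The rotation into $wyc$ is
again of this form, with the first symbol of $w$ in the role of $y$, so
the replacement can be repeated there.

Let $\rho=g_i(\pi)$. The path of $\pi$ contains the rotation
$\rho_2\cdots\rho_b\st c\rho_1\to\rho\st c$. Starting from it, make the
replacement $b$ times, with $y=\rho_1,\dots,\rho_b$ in turn. This inserts
the cyclic shifts of
\[\st\rho_1\cdots\rho_j\,c\,\rho_{j+1}\cdots\rho_b,\qquad 1\leq j\leq b.\]
As $\rho$ ranges over $F$, every pattern of $Q^+\setminus Q$ is inserted
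exactly once.
\end{IEEEproof}

\begin{example}\label{ex:paths}
For $A=\{1,3,5,7\}$ and $i=1$, the path of $1357$ is
\[\st1357\to7\st135\to17\st35\to517\st3\to3517\st.\]
For $A=\{1,3,5\}$ and $c=1$ we have $F=\{35\}$. The set $Q$ is the single
path $\st135\to5\st13\to35\st1\to135\st$, and two detours extend it to
$Q^+$:
\begin{multline*}
\st135\to5\st13\to15\st3\to315\st\to\st315\to1\st35\\
\to51\st3\to351\st\to\st351\to5\st31\to35\st1\to135\st.
\end{multline*}
\end{example}

\section{Code Construction}\label{sec:const}

\subsection{Main code construction}

Fix $n>d\geq 1$ and write $n=kd+r$ with $0\leq r<d$. For $j\in[d]$, let
$\cR_j$ be the set of elements of $[n]$ congruent to $j$ modulo $d$. It
has $k+1$ elements if $j\leq r$, and $k$ elements otherwise.

Given a pattern $p$ and a word $u=u_1\cdots u_\ell$ over a set disjoint
from $A$, let $p[u]$ be the word obtained from $p$ by writing $u_1$ in
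place of $\st$ and appending $u_2\cdots u_\ell$. For instance, $p=5\st13$
and $u=426$ give $p[u]=541326$. The codewords of \cite{YS17} have this
same shape.

\begin{construction}\label{con:main}
We define codes $C_j\subseteq S(\cR_j\cup\dots\cup\cR_d)$ for
$j=d,d-1,\dots,1$.

\emph{Recursion base:} Let $C_d=S(\cR_d)$.

\emph{Recursion step:} Given $C_{j+1}$, let $A=\cR_j$ and $m=\abs{A}$. If
$m=1$, obtain $C_j$ by appending the symbol of $A$ to every word of
$C_{j+1}$.

Otherwise we use the sets of Section~\ref{sec:aux}. For odd $m$, call
$u\in C_{j+1}$ \emph{close} if $\abs{u_1-c}<d$, and choose $c\in A$ so
that the number of close words is smallest. For even $m$, no word is
close. Put $Q_u=Q$ if $u$ is close and $Q_u=Q^+$ if it is not, and let
\[C_j=\{\,p[u] \mid u\in C_{j+1},\ p\in Q_u\,\}.\]
\end{construction}

To state the gain from one step, define for $m\geq 1$
\begin{equation}\label{eq:mu}
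\mu_m=\begin{cases}
\frac12(m+1)! & m\text{ even},\\[2pt]
\frac12(m^2-m+2)(m-1)! & m\text{ odd}.
\end{cases}
\end{equation}
Since $\mu_1=1$, the next two lemmas are immediate for $m=1$, and their
proofs assume $m\geq 2$.

\begin{lemma}\label{lem:dist}
If $C_{j+1}$ has distance $d$, then so does $C_j$, and
$\abs{C_j}\geq\mu_m\abs{C_{j+1}}$.
\end{lemma}
\begin{IEEEproof}
Let $u,v\in C_{j+1}$, $p\in Q_u$ and $q\in Q_v$ satisfy
$d_\infty(p[u],q[v])<d$. Distinct symbols of $A$ differ by at least $d$,
so $p$ and $q$ agree wherever neither has $\st$. If $p\neq q$, they must
therefore differ by exchanging $\st$ with some $a\in A$. The two positions
involved give $\abs{u_1-a}<d$ and $\abs{v_1-a}<d$. By
Lemma~\ref{lem:swap}, $m$ is odd and $a=c$. But then $u$ and $v$ are both
close, so $p,q\in Q$, contrary to the same lemma. Hence $p=q$. It follows
that $d_\infty(u,v)<d$, and so $u=v$.

Thus $C_j$ has distance $d$, and $\abs{C_j}=\sum_u\abs{Q_u}$. Put
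$N=\abs{C_{j+1}}$. For even $m$, the sum is $\mu_mN$ by \eqref{eq:Q}. For
odd $m$, take every other element of $A$, starting with the smallest.
These $(m+1)/2$ candidates for $c$ are at least $2d$ apart, so each word
is close for at most one of them. Our choice of $c$ therefore leaves at
most $2N/(m+1)$ close words, and \eqref{eq:Q} gives
\[\abs{C_j}\geq\abs{Q}\left(mN-(m-1)\frac{2N}{m+1}\right)=\mu_mN.\]
\end{IEEEproof}

For the Gray property we take $\abs{F}$ copies of a transition graph, and
let a few edges cross between the copies. In graph-theoretic terms this is
a subdivided voltage lift \cite{Gro74}.

\begin{lemma}\label{lem:lift}
If $C_{j+1}$ has a transition graph of excess at least $k-1$, then so does
$C_j$.
\end{lemma}
\begin{IEEEproof}
Let $G$ be the given graph, with vertex set $V$. Fix a spanning tree,
ignoring directions. At least $k$ edges lie outside it, and $b\leq k+1$.
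We may thus label $b-2$ of these edges by $1,\dots,b-2$. All remaining
edges of $G$ get the label $0$.

Start the new graph with the vertices $V\times F$. Consider an edge $u$ of
$G$, from $x$ to $x'$, with label $i$. Partition $Q_u$ by
Lemma~\ref{lem:paths} with this $i$. For each $\pi\in F$, let
$p^1,\dots,p^L$ be the path of $\pi$, and join
\[(x,\pi)\quad\text{to}\quad(x',g_i(\pi))\]
by a directed chain of $L$ edges $p^1[u],\dots,p^L[u]$ through $L-1$ new
vertices. Once this is done for all $u$, each word of $C_j$ appears as
exactly one edge.

At a new vertex (T2) is clear, and (T1) holds because $p\to q$ implies
$p[u]\to q[u]$. Now consider a vertex $(x,\pi)$. As each $g_i$ is a
bijection, it has exactly one entering edge for every $u$ entering $x$,
and it has one leaving edge for every $v$ leaving $x$. This gives (T2).
These edges are, respectively,
\[c\,\pi\,u_1u_2\cdots u_\ell\qquad\text{and}\qquad
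v_1\,c\,\pi\,v_2\cdots v_\ell.\]
Since $u\to v$, pushing the symbol $v_1$ turns the first into the second.
This gives (T1).

The chains over the spanning tree connect all of $V\times\{\pi\}$, for
each $\pi$. A chain over the edge labeled $i\geq 1$ connects this set to
$V\times\{g_i(\pi)\}$. The $g_i$ generate a transitive group on $F$, so
(T3) holds.

Finally, each chain has one more edge than it has new vertices. The excess
is therefore $\abs{F}\,(\abs{C_{j+1}}-\abs{V})\geq k-1$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $n>d\geq 1$, and write $n=kd+r$ with $0\leq r<d$. The code $C_1$ of
Construction~\ref{con:main} can be ordered as a $G_\uparrow(n,M,d)$, where
\[M\geq k!\cdot\mu_{k+1}^{\,r}\cdot\mu_k^{\,d-r-1}.\]
\end{theorem}
\begin{IEEEproof}
The code $C_d$ has $k!$ words, and it has distance $d$ because its symbols
are congruent modulo $d$. By Lemma~\ref{lem:base}, it has a transition
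graph of excess at least $k-1$. Apply Lemmas~\ref{lem:dist}
and~\ref{lem:lift} to the remaining classes, of which $r$ have size $k+1$
and $d-r-1$ have size $k$. We find that $C_1$ has distance $d$, satisfies
the size bound, and has a transition graph. Since $n>d$, the bound is at
least $2$, and Lemma~\ref{lem:euler} supplies the ordering.
\end{IEEEproof}

\begin{example}
Let $n=6$ and $d=2$. Then $C_2=S(\{2,4,6\})$, $A=\{1,3,5\}$ and $c=1$. The
two words that begin with $2$ are close, and use the $4$-pattern path of
Example~\ref{ex:paths}. The other four use the $12$-pattern path. We
obtain a $G_\uparrow(6,56,2)$, where \cite{YS17} has $48$ codewords.
\end{example}

\subsection{Code-size analysis and comparison}

The main theorem of \cite[Sec.~IV]{YS17}, together with its extension
there to all $n>d$, gives a $G_\uparrow(n,M',d)$ with
\begin{equation}\label{eq:YS}
M'=\begin{cases}
k!\cdot\tilde M_{k+2}^{\,r}\cdot\tilde M_{k+1}^{\,d-r-1} & k\geq 2,\\
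3^r & k=1.
\end{cases}
\end{equation}
Here $\tilde M_{m+1}$ is the size of the auxiliary code used for a class
of size $m$. Its first values appear in Table~\ref{tab:factors}, and for
$m\geq 6$,
\[\tilde M_{m+1}=\begin{cases}
\frac12(m+1)! & m\text{ even},\\[2pt]
(m-2)\left(\frac12m!+2\right)+1 & m\text{ odd}.
\end{cases}\]

\begin{table}[t]
\caption{The factor contributed by a class of size $m$.}
\label{tab:factors}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
$m$ & 2 & 3 & 4 & 5 & 6 & 7\\ \hline\hline
$\tilde M_{m+1}$, from \cite{YS17} & 3 & 8 & 57 & 178 & 2520 & 12611\\
$\mu_m$, from \eqref{eq:mu} & 3 & 8 & 60 & 264 & 2520 & 15840
\end{tabular}
\end{table}

\begin{corollary}\label{cor:YS}
For all $n>d\geq 1$ there exists a $G_\uparrow(n,M,d)$ with $M\geq M'$.
\end{corollary}
\begin{IEEEproof}
For $k=1$, the bound of Theorem~\ref{thm:main} is $3^r$. For $k\geq 2$ it
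suffices to show that $\mu_m\geq\tilde M_{m+1}$ for all $m\geq 2$. The
table covers $m\leq 7$, and equality holds for even $m\geq 6$. For odd
$m\geq 7$,
\[\mu_m-\tilde M_{m+1}=\tfrac12m!+(m-1)!-2m+3>0.\]
\end{IEEEproof}

Consequently, every lower bound on the rate $R=\frac1n\log_2M$ that is
derived from \eqref{eq:YS} holds for our codes too, including the
comparison in \cite{YS17} with the Gilbert--Varshamov bound. Explicitly,
for fixed $\delta=d/n$ and $k=\lfloor1/\delta\rfloor$,
Theorem~\ref{thm:main} gives
\[R\geq(1-k\delta)\log_2\mu_{k+1}+((k+1)\delta-1)\log_2\mu_k-o(1).\]

We remark that the argument also verifies the particular codes of
\cite{YS17}, with their exact sizes, when the auxiliary codes are given.
Such a code is a cyclic Gray code of patterns that contains a step
$\pi\st\to\st\pi$, and in which no two patterns differ by exchanging $\st$
with another symbol. Take it as $Q_u$ for every $u$, and cut it at that
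step into a single path. The case $p\neq q$ in Lemma~\ref{lem:dist} is
then excluded by definition, and the graph of Lemma~\ref{lem:lift} is
built with $F=\{\pi\}$, $c$ empty, and all labels $0$. If the base graph
is a directed cycle, so is every later one, and each step multiplies the
size by exactly $\tilde M_{m+1}$.

\section{Conclusion}\label{sec:conc}

We have proved the existence theorem of \cite{YS17} for all lengths and
distances, with no loss in size, and without long auxiliary cycles. The
saving comes from not requiring that the words $p[u]$ with a common $u$ be
consecutive in the Gray code. A question of Hamiltonicity then becomes one
of connectivity. The case $m=4$ shows the difference: no cyclic Gray code
consists of the $60$ even permutations of five symbols \cite{Hol17}, yet
our codes use all $60$ patterns.

The other topics of \cite{YS17}, namely decoding, ranking, and snakes in
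the Kendall $\tau$-metric, were not treated here. In particular,
\cite{YS17} ranks and unranks a smaller variant of its codes efficiently.
It would be interesting to choose the Euler circuit so that this can be
done at the full size of Theorem~\ref{thm:main}.

\end{document}
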